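\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hyp}{Hypothesis}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\oX}{\overline{X}^{\varepsilon}}
\newcommand{\hX}{\widehat{X}^{\varepsilon}}
\newcommand{\Lc}{\overline{L}_c}
\newcommand{\rpm}{\,\widetilde{N}(ds,dz)}
\newcommand{\rpc}{\,\nu_s(dz)\,ds}
\newcommand{\leqpt}{\preccurlyeq}
\newcommand{\indic}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
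\title{On the strong convergence of the $\varepsilon$--Euler--Maruyama scheme:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bossy and Maurer on the $L^p$-error, $p\geq2$, of the Euler scheme with Gaussian substitution of small jumps, for SDEs driven by a time-inhomogeneous Poisson random measure. The original proof rests on Bobkov's central limit theorem in Wasserstein distance. We prove the required estimate directly: after the addition of one independent random variable, a compensated Poisson integral satisfies an exact integration by parts formula, which we test against the monotone transport to the Gaussian law. An explicit quantile coupling and the discrete Gronwall inequality complete the argument. The hypotheses and the convergence rates are those of Bossy and Maurer. One expectation is misplaced in their printed error term; we correct it, and show by an example that the correction is necessary.
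\bigskip\newline
\textbf{\textit{Keywords---}} stochastic differential equations with jumps; Euler--Maruyama scheme; strong rate of convergence; Wasserstein distance; zero-bias transform
\end{abstract}

\tableofcontents

\section{Introduction}

Let $W$ be a Brownian motion, $N$ a Poisson random measure with intensity $\nu_s(dz)\,ds$, and $\widetilde N$ its compensated measure. We are concerned with the approximation of the scalar equation
\begin{equation}\label{eq:sde}
X_t=X_0+\int_0^t a(s,X_s)\,ds+\int_0^t b(s,X_s)\,dW_s+\int_0^t\!\int_\RR c(s,X_{s^-},z)\rpm,\qquad t\in[0,T].
\end{equation}
When $\nu_s$ has infinite mass, the jumps cannot all be simulated. The $\varepsilon$-Euler--Maruyama scheme of Bossy and Maurer \cite{BM} freezes the state on each of $n$ time steps, keeps the jumps with $|z|\geq\varepsilon$, and replaces the others by a Gaussian variable of the same variance. Their main result \cite[Theorem 3.5]{BM} couples this scheme with $X$ and bounds the error in $L^p$. Our purpose is to prove it with classical tools only.

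\subsection{Gaussian approximation of the small jumps}

\paragraph{The approach through the central limit theorem.}
The Gaussian substitute is due to Asmussen and Rosi\'nski \cite{AR}. For L\'evy-driven equations, Fournier \cite{Fournier} bounded its $L^2$-error by coupling the noises step by step, using Rio's central limit theorem in Wasserstein distance \cite{Rio}. Bossy and Maurer reach all $p\geq2$ through the extension of Rio's theorem by Bobkov \cite{Bobkov}, which is proved with Edgeworth expansions. This is the deep ingredient of their argument. Estimates of the same type were obtained by Bonis \cite{Bonis}, who combines Ornstein--Uhlenbeck interpolation with a Hermite series and a truncation, and recently by Fang, Su, Wang and Wang \cite{FSWW}, who combine that series with the F\"ollmer process. These last two works also cover higher dimensions.

\paragraph{Stein kernels and zero biasing.}
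We use three ideas from Stein's method instead. The first is the zero-bias transform of Goldstein and Reinert \cite{GR}. On an infinitely divisible law it acts by adding an independent variable; see Arras and Houdr\'e \cite{AH}, and the work of Goldstein with Schmock and Kemp presented in \cite{Goldstein}. The second is that a well-chosen independent perturbation gives a sum an explicit Stein kernel $\tau$. Chatterjee \cite{Chatterjee} did this for the simple random walk, and Bhattacharjee and Goldstein \cite{BG} extended it to other finitely supported steps by zero biasing. The third is that $\tau-1$ controls a coupling with the Gaussian law. This was shown by Chatterjee \cite{Chatterjee} with a fixed point theorem, in a proof where the quantity $(\sqrt\tau-1)^2$ already appears, and for $\mathcal W_p$ by Ledoux, Nourdin and Peccati \cite{LNP} with a semigroup. For Poisson integrals these ideas combine into a short calculation, which we give in full.

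\subsection{Plan of the paper and techniques}

Section \ref{sec:prelim} describes the equation and the scheme, and states the Wasserstein estimate (Proposition \ref{prop:W}). Section \ref{sec:strong} states the theorem and contains the proofs.

We keep the step-by-step coupling of \cite{Fournier,BM} and simplify the argument in three places. First, Proposition \ref{prop:W} is proved without any central limit theorem, expansion or interpolation. Its key step is the arithmetic--geometric mean inequality. Second, the coupling is given by a formula, so that the theorems on measurable optimal transport and on existence of densities invoked in \cite{BM} are not needed. Third, we compare the scheme directly with $X$, in $p$-th moments. This removes the intermediate Euler--Peano scheme and the extended Gronwall lemma.

\subsection{Summary of the results}

Under the hypotheses of \cite{BM}, we construct an adapted version $\hX$ of the scheme such that
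\[
\Big\|\max_{0\leq i\leq n}|X_{t_i}-\hX_{t_i}|\Big\|_p\leqpt n^{-\left(\gamma\wedge\frac{2\zeta}{p(1+\zeta)}\right)}+\delta_p^n(\varepsilon).
\]
Here $\gamma$ and $\zeta$ describe the behaviour of the coefficients in time, and $\delta_p^n(\varepsilon)$ is the cost of the substitution, typically of order $\varepsilon\sqrt n$. In the formula for $\delta_p^n(\varepsilon)$ printed in \cite{BM}, an $L^1$-norm stands where an $L^p$-norm is required. Read literally, that inequality is false for every $p\geq2$. Remark \ref{rem:delta} explains the correction, which affects none of the rates in \cite{BM}. The counterexample is in the Appendix and plays no part in the proof.

\subsection*{Notations}

\noindent$\bullet$ The grid is $t_i=ih$ with $h=T/n$, and $I_i=(t_{i-1},t_i]$. We set $B(\varepsilon)=(-\varepsilon,\varepsilon)$.\smallskip

\noindent$\bullet$ $\|\cdot\|_p$ is the norm of $L^p(\Omega)$, and $\mathcal W_p(\mu,\mu')$ is the infimum of $\|V-V'\|_p$ over all couplings $(V,V')$ of $\mu$ and $\mu'$.\smallskip

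\noindent$\bullet$ $\Phi$ is the distribution function of $\mathcal N(0,1)$.\smallskip

\noindent$\bullet$ $x\leqpt y$ means $x\leq Cy$ with $C$ independent of $n$, $\varepsilon$ and the time index. Constants $C_p$ depend on $p$ only.

\section{Preliminaries and scheme}\label{sec:prelim}

Throughout, $p\geq2$ is fixed and $X_0$, $W$, $N$ are independent. We denote by $(\mathcal F_t)$ the augmented filtration that they generate.

\subsection{Wellposedness and moments of the solution}

\begin{hyp}[\bf Lipschitz condition]\label{hyp:lip}
We have $\nu_t(\RR\setminus B(\varepsilon))<\infty$ for all $t$ and all $\varepsilon>0$. The coefficients are measurable, and for some measurable $L_{a,b}$ and $L_c$,
\[
|a(t,x)-a(t,y)|+|b(t,x)-b(t,y)|\leq L_{a,b}(t)|x-y|,\qquad |c(t,x,z)-c(t,y,z)|\leq L_c(t,z)|x-y|.
\]
Moreover $X_0\in L^p(\Omega)$, the functions $a(\cdot,0)$, $b(\cdot,0)$, $L_{a,b}$ belong to $L^p([0,T])$, and $\psi_p\in L^1([0,T])$, where
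\[
\psi_p(t)=\Big(\int_\RR\Lc(t,z)^2\,\nu_t(dz)\Big)^{p/2}+\int_\RR\Lc(t,z)^p\,\nu_t(dz),\qquad \Lc(t,z)=L_c(t,z)\vee|c(t,0,z)|.
\]
\end{hyp}

In particular $|c(t,x,z)|\leq\Lc(t,z)(1+|x|)$. By the standard Lipschitz theory \cite[Theorem 3.1]{BP}, Hypothesis \ref{hyp:lip} ensures that \eqref{eq:sde} has a unique strong solution, and that
\begin{equation}\label{eq:momX}
\EE\Big[\sup_{t\leq T}|X_t|^p\Big]<\infty.
\end{equation}

\subsection{Gaussian approximation of a Poisson integral}

The next estimate is the one that \cite[Proposition 2.1]{BM} deduces from Bobkov's theorem. We prove it in Section \ref{sec:proofW}.

\begin{proposition}\label{prop:W}
Let $f$ be a deterministic measurable function on $[0,T]\times\RR$ such that
\[
\sigma^2:=\int_0^T\!\!\int_\RR f^2\rpc\in(0,\infty),\qquad r:=\Big(\frac1{\sigma^2}\int_0^T\!\!\int_\RR|f|^{p+2}\rpc\Big)^{1/p}<\infty.
\]
Then $Y=\int_0^T\!\int_\RR f(s,z)\rpm$ satisfies $\mathcal W_p\big(\Law(Y),\mathcal N(0,\sigma^2)\big)\leq C_p\,r$.
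\end{proposition}

\subsection{The $\varepsilon$-Euler--Maruyama scheme}

We split an Euler step from $x$ into two independent parts,
\begin{align*}
\Gamma_i(x)&=x+a(t_{i-1},x)h+b(t_{i-1},x)(W_{t_i}-W_{t_{i-1}})+\int_{I_i}\int_{\RR\setminus B(\varepsilon)}c(s,x,z)\rpm,\\
Y_i(x)&=\int_{I_i}\int_{B(\varepsilon)}c(s,x,z)\rpm.
\end{align*}
The quantities that Proposition \ref{prop:W} attaches to $Y_i(x)$ are
\[
\sigma_i(x)^2=\int_{I_i}\int_{B(\varepsilon)}c(s,x,z)^2\rpc,\qquad
r_i(x)^p=\frac1{\sigma_i(x)^2}\int_{I_i}\int_{B(\varepsilon)}|c(s,x,z)|^{p+2}\rpc.
\]
Given independent standard Gaussian variables $\xi_i$, independent of $(X_0,W,N)$, the scheme is\footnote{The large jumps are compensated here as in the proofs of \cite{BM}. The first display of the scheme in that paper carries a superfluous factor $T/n$ on the compensator.}
\begin{equation}\label{eq:scheme}
\oX_{t_0}=X_0,\qquad \oX_{t_i}=\Gamma_i(\oX_{t_{i-1}})+\sigma_i(\oX_{t_{i-1}})\,\xi_i.
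\end{equation}

\section{Strong convergence}\label{sec:strong}

The two remaining hypotheses of \cite{BM} are as follows.

\begin{hyp}[\bf Behaviour in time]\label{hyp:time}
There are $L<\infty$ and $\gamma,\zeta\in(0,1]$ such that $\psi_p\in L^{1+\zeta}([0,T])$ and
\[
|a(t,x)-a(s,y)|+|b(t,x)-b(s,y)|\leq L\big(|t-s|^\gamma+|x-y|\big).
\]
\end{hyp}

\begin{hyp}[\bf Small jumps]\label{hyp:ar}
We have $\nu_t(\RR)=\infty$ for all $t$. For some $\varepsilon^*>0$ and all $(t,x)$, the map $c(t,x,\cdot)$ sends the restriction of $\nu_t$ to $B(\varepsilon^*)$ to an absolutely continuous measure, and
\begin{equation}\label{eq:armom}
\int_0^T\!\!\int_{B(\varepsilon^*)}|c(s,x,z)|^{p+2}\rpc+\int_0^T\Big(\int_{B(\varepsilon^*)}c(s,x,z)^2\,\nu_s(dz)\Big)^{\frac p2+1}ds<\infty.
\end{equation}
\end{hyp}

\subsection{Main result}

\begin{theorem}[\bf Strong convergence, after Bossy and Maurer]\label{thm:main}
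Assume Hypotheses \ref{hyp:lip}, \ref{hyp:time} and \ref{hyp:ar}. Let $n\geq1$ and $\varepsilon\in(0,\varepsilon^*]$.
\begin{itemize}
\item[(i)] There is an $(\mathcal F_{t_i})$-adapted sequence $(\hX_{t_i})_{0\leq i\leq n}$ with the same law as $(\oX_{t_i})_{0\leq i\leq n}$, and $\EE[\max_i|\hX_{t_i}|^p]\leqpt1$.
\item[(ii)] This sequence satisfies
\begin{equation}\label{eq:main}
\Big\|\max_{0\leq i\leq n}|X_{t_i}-\hX_{t_i}|\Big\|_p\leqpt n^{-\left(\gamma\wedge\frac{2\zeta}{p(1+\zeta)}\right)}+\delta_p^n(\varepsilon),
\qquad \delta_p^n(\varepsilon):=\Big(\sum_{i=1}^n\big\|r_i(\hX_{t_{i-1}})\big\|_p^2\Big)^{1/2}.
\end{equation}
If $\lim_{z\to0}\sup_t\Lc(t,z)=0$, then $\lim_{\varepsilon\to0}\delta_p^n(\varepsilon)=0$ for every $n$.
\end{itemize}
\end{theorem}

\begin{corollary}[\bf Choice of $\varepsilon$]\label{cor}
If in addition $|c(t,x,z)|\leq C|z|(1+|x|)$ for $z\in B(\varepsilon^*)$, then $\delta_p^n(\varepsilon)\leqpt\varepsilon\sqrt n$. For $\zeta=1$ and $\varepsilon\leq\varepsilon^*\wedge n^{-\frac12-(\gamma\wedge\frac1p)}$, the error in \eqref{eq:main} is therefore $\leqpt n^{-(\gamma\wedge\frac1p)}$.
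\end{corollary}

\begin{remark}[On the definition of $\delta_p^n$]\label{rem:delta}
The formula in \cite{BM} has $\EE[r_i(\hX_{t_{i-1}})]$ in place of $\|r_i(\hX_{t_{i-1}})\|_p$. It comes from Section 3.5.3 there, where the $L^p$-norm of the one-step coupling error is equated with the mean of its conditional $L^p$-norm. That equality holds only for the $p$-th powers, and once it is corrected their argument gives \eqref{eq:main}. By Lemma \ref{lem:counter}, no coupling satisfies the uncorrected bound in general.
\end{remark}

\subsection{Proofs preamble}

\paragraph{Martingale inequalities.}
For predictable $\kappa$, Kunita's inequality (\cite[Theorem 2.11]{Kunita}, and \cite{BP} for time-dependent intensities) reads
\begin{equation}\label{eq:kunita}
\EE\sup_{t\leq T}\Big|\int_0^t\!\!\int_\RR\kappa\rpm\Big|^p\leq C_p\,\EE\Big[\Big(\int_0^T\!\!\int_\RR\kappa^2\rpc\Big)^{p/2}+\int_0^T\!\!\int_\RR|\kappa|^p\rpc\Big].
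\end{equation}
Set $w=1+\psi_p$ and $w_i=\int_{I_i}w(s)\,ds$. Suppose that the predictable processes $\alpha,\beta,\kappa,u$ satisfy $|\alpha_s|+|\beta_s|\leqpt u_s$ and $|\kappa(s,z)|\leq\Lc(s,z)u_s$. Then \eqref{eq:kunita}, the Burkholder--Davis--Gundy inequality and H\"older's inequality in time give
\begin{equation}\label{eq:basic}
\EE\sup_{v\leq t}\Big|\int_0^v\alpha_s\,ds+\int_0^v\beta_s\,dW_s+\int_0^v\!\!\int_\RR\kappa\rpm\Big|^p\leqpt\int_0^tw(s)\,\EE[u_s^p]\,ds.
\end{equation}
For martingale differences $d_i$, the discrete Burkholder--Davis--Gundy inequality and the triangle inequality in $L^{p/2}$ give
\begin{equation}\label{eq:burk}
\Big\|\max_{j\leq k}\Big|\sum_{i=1}^jd_i\Big|\Big\|_p\leq C_p\Big(\sum_{i=1}^k\|d_i\|_p^2\Big)^{1/2}.
\end{equation}

\paragraph{Discrete Gronwall inequality.}
If $e_k\leq A+C\sum_{i=1}^kw_ie_{i-1}$ for $0\leq k\leq n$, with $A,C\geq0$, then by induction $e_n\leq A\prod_i(1+Cw_i)\leq A\exp(C\int_0^Tw)$.

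\paragraph{Laws on the real line.}
We use two textbook facts.
\begin{itemize}
\item[(A)] An infinitely divisible law whose L\'evy measure has infinite mass has no atom \cite[Theorem 27.4]{Sato}.
\item[(B)] The monotone coupling is optimal \cite[Section 2.2]{Villani}. That is, if $Y\in L^p$ has a continuous distribution function $F$, then $G=\sigma\Phi^{-1}(F(Y))$ has law $\mathcal N(0,\sigma^2)$ and $\|Y-G\|_p=\mathcal W_p(\Law(Y),\mathcal N(0,\sigma^2))$.
\end{itemize}
We also use Hoeffding's covariance identity. Let $V$ be centred, let $S$ take its values in an open interval $O$, and let $g$ be locally Lipschitz on $O$. If $V\int_{y_0}^S|g'|$ is integrable for some $y_0\in O$, then
\begin{equation}\label{eq:cov}
\EE[Vg(S)]=\int_Og'(y)\,\EE[V\indic{S>y}]\,dy.
\end{equation}
This follows from Fubini's theorem, since $g(S)-g(y_0)=\int_Og'(y)(\indic{S>y}-\indic{y_0>y})\,dy$.

\subsection{Proof of Proposition \ref{prop:W}}\label{sec:proofW}

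By scaling we may take $\sigma=1$, so that $f^2\rpc$ is a probability measure. Let $J$ be distributed as its image under $f$, and let $U$ be uniform on $[0,1]$, with $Y,J,U$ independent. Then $\|J\|_p=r$. By \eqref{eq:kunita} we have $\EE|Y|^p\leq C_p(1+\EE|J|^{p-2})$, hence $\|Y\|_p\leq C_p(1+r)$. For $r\geq1$, any coupling thus gives the result. For $r<1$, it follows from the inequality
\begin{equation}\label{eq:explicit}
\mathcal W_p\big(\Law(Y),\mathcal N(0,1)\big)\leq\big(2+\sqrt{p-1}\,\|Y\|_p\big)\,r.
\end{equation}
We prove \eqref{eq:explicit} by transporting to the Gaussian law the perturbed variable
\[
S=Y+UJ.
\]

\paragraph{$\bullet$ The density of $S$.}
Let $\rho(y)=\EE[Y\indic{Y>y}]$. This function is bounded, and nonnegative because $Y$ is centred. By \eqref{eq:cov}, $\EE[Yg(Y)]=\int g'\rho$ for Lipschitz $g$; in particular $\int\rho=1$. Take $g(y)=e^{\ii\theta y}$. Differentiating $\EE[e^{\ii\theta Y}]=\exp\iint(e^{\ii\theta f}-1-\ii\theta f)\rpc$ in $\theta$, we find
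\[
\ii\theta\int e^{\ii\theta y}\rho(y)\,dy=\EE[Ye^{\ii\theta Y}]=\EE[e^{\ii\theta Y}]\iint f\,(e^{\ii\theta f}-1)\rpc=\ii\theta\,\EE[e^{\ii\theta Y}]\,\EE[e^{\ii\theta UJ}].
\]
So $\rho$ is the density of $S$, and $\EE[Yg(Y)]=\EE[g'(S)]$.

\paragraph{$\bullet$ Integration by parts for $S$.}
Let $g'$ be continuous with compact support. We have
\[
\int_0^1g(Y+vJ)\,dv=g(Y)+\int_0^1(1-v)J\,g'(Y+vJ)\,dv.
\]
Multiplying by $Y$ and taking expectations yields
\[
\EE[Yg(S)]=\EE\big[\big(1+(1-U)JY\big)g'(S)\big]=\int g'\tau\rho,\qquad\text{where }\ \tau(y):=1+\EE[(1-U)JY\mid S=y].
\]
Comparing with \eqref{eq:cov}, and using Jensen's inequality and the independence of $J$ and $Y$, we get
\begin{equation}\label{eq:tau}
\EE[Y\indic{S>y}]=\tau(y)\rho(y)\quad\text{for a.e. }y,\qquad\|\tau(S)-1\|_p\leq r\|Y\|_p.
\end{equation}
Since $\EE[Y\indic{S>y}]=\EE[\rho(y-UJ)]\geq0$, we may take $\tau\geq0$.

\paragraph{$\bullet$ Monotone transport of $S$.}
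Let $H$ be the distribution function of $S$. On the open interval $O=\{0<H<1\}$, the map $Q=\Phi^{-1}\circ H$ is nondecreasing and locally Lipschitz, and $Z=Q(S)$ is standard Gaussian. With $q=\Phi'\circ Q>0$, we have
\begin{equation}\label{eq:q}
Q'=\rho/q\quad\text{a.e.},\qquad\EE[Z\indic{S>y}]=\EE[Z\indic{Z>Q(y)}]=q(y).
\end{equation}
Set $\Delta(y)=y-Q(y)$ and $g=|\Delta|^{p-2}\Delta$. As $Q$ is monotone, $\big|\int_{y_0}^S|g'|\big|$ is at most a constant times $(1+|S|+|Z|)^{p-1}$. Since $Y,S,Z\in L^p$, we may apply \eqref{eq:cov} with $V=Y-Z$. By \eqref{eq:tau} and \eqref{eq:q},
\[
\EE[(Y-Z)g(S)]=(p-1)\int_O|\Delta|^{p-2}\Big(1-\frac\rho q\Big)(\tau\rho-q)\,dy.
\]
The arithmetic--geometric mean inequality eliminates $q$:
\[
\Big(1-\frac\rho q\Big)(\tau\rho-q)=(1+\tau)\rho-\Big(q+\frac{\tau\rho^2}q\Big)\leq(\sqrt\tau-1)^2\rho\leq(\tau-1)^2\rho.
\]
Let $d=\|S-Z\|_p=\|\Delta(S)\|_p$. H\"older's inequality and \eqref{eq:tau} now give
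\[
d^p=\EE[UJ\,g(S)]+\EE[(Y-Z)g(S)]\leq r\,d^{p-1}+(p-1)\,r^2\|Y\|_p^2\,d^{p-2}.
\]
Hence $d\leq r+\sqrt{p-1}\,r\|Y\|_p$. Since $\|Y-Z\|_p\leq r+d$, this proves \eqref{eq:explicit}.\qed

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor}}

\subsubsection{Construction of $\hX$}

By Hypotheses \ref{hyp:lip} and \ref{hyp:ar}, $\nu_s(B(\varepsilon))=\infty$, and $c(s,x,z)\neq0$ for $\nu_s$-a.e.\ $z\in B(\varepsilon)$. The L\'evy measure of $Y_i(x)$ therefore has infinite mass. So $\sigma_i(x)>0$, and by (A) the function $F_i(x,y)=\PP(Y_i(x)\leq y)$ is continuous in $y$. It is jointly continuous, because $x\mapsto Y_i(x)$ is Lipschitz into $L^2(\Omega)$. We define the adapted sequence
\begin{equation}\label{eq:hat}
\hX_{t_0}=X_0,\qquad\hX_{t_i}=\Gamma_i(\hX_{t_{i-1}})+G_i(\hX_{t_{i-1}}),\qquad\text{where }\ G_i(x)=\sigma_i(x)\,\Phi^{-1}\big(F_i(x,Y_i(x))\big).
\end{equation}
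For fixed $x$, the variable $G_i(x)$ has law $\mathcal N(0,\sigma_i(x)^2)$ and is independent of $\Gamma_i(x)$. By (B) and Proposition \ref{prop:W}, it satisfies $\|G_i(x)-Y_i(x)\|_p\leq C_p\,r_i(x)$.

If $V\in L^2$ is $\mathcal F_{t_{i-1}}$-measurable, the conditional law of $(\Gamma_i(V),Y_i(V))$ given $\mathcal F_{t_{i-1}}$ is the law of $(\Gamma_i(x),Y_i(x))$ at $x=V$. This is clear when $V$ takes finitely many values, and extends by approximation in $L^2$. By induction, using \eqref{eq:basic} and the linear growth of $a,b,\sigma_i$, the variables \eqref{eq:hat} are well defined and belong to $L^p$. Moreover, \eqref{eq:scheme} and \eqref{eq:hat} are Markov chains with the same initial law and the same transitions, so they have the same law. Finally,
\[
\widehat G_i=G_i(\hX_{t_{i-1}})\qquad\text{and}\qquad D_i=\widehat G_i-Y_i(\hX_{t_{i-1}})
\]
are martingale differences, and conditioning their $p$-th moments on $\mathcal F_{t_{i-1}}$ gives
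\begin{equation}\label{eq:GD}
\|\widehat G_i\|_p\leq C_p\|\sigma_i(\hX_{t_{i-1}})\|_p,\qquad\|D_i\|_p\leq C_p\|r_i(\hX_{t_{i-1}})\|_p.
\end{equation}

\subsubsection{Uniform moment bound}

Let $m_k=\EE[(1+\max_{i\leq k}|\hX_{t_i}|)^p]$. We have $\sigma_i(x)^2\leq(1+|x|)^2\int_{I_i}w^{2/p}$. Thus \eqref{eq:burk}, \eqref{eq:GD} and H\"older's inequality give
\[
\EE\max_{j\leq k}\Big|\sum_{i=1}^j\widehat G_i\Big|^p\leqpt\Big(\sum_{i=1}^k\int_{I_i}\big(w(s)\,m_{i-1}\big)^{2/p}ds\Big)^{p/2}\leqpt\sum_{i=1}^kw_im_{i-1}.
\]
The drift, Brownian and large jump terms obey the same bound, by \eqref{eq:basic} with $u_s=1+|\hX_{t_{i-1}}|$ on $I_i$. So $m_k\leqpt m_0+\sum_{i=1}^kw_im_{i-1}$, and Gronwall's inequality proves (i). The same computation covers $\varepsilon=0$, with $\widehat G_i=0$.

\subsubsection{Upper bound for the error}

For $s\in I_i$, set
\[
\alpha_s=a(s,X_{s^-})-a(t_{i-1},\hX_{t_{i-1}}),\quad\beta_s=b(s,X_{s^-})-b(t_{i-1},\hX_{t_{i-1}}),\quad\kappa(s,z)=c(s,X_{s^-},z)-c(s,\hX_{t_{i-1}},z).
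\]
Subtracting \eqref{eq:hat} from \eqref{eq:sde}, we obtain
\[
X_{t_k}-\hX_{t_k}=\int_0^{t_k}\alpha_s\,ds+\int_0^{t_k}\beta_s\,dW_s+\int_0^{t_k}\!\!\int_\RR\kappa\rpm-\sum_{i=1}^kD_i.
\]
Inequality \eqref{eq:basic} applies to the three integrals, with $u_s=h^\gamma+|X_{s^-}-X_{t_{i-1}}|+|X_{t_{i-1}}-\hX_{t_{i-1}}|$ on $I_i$. Applied to $X$ itself on $I_i$, together with \eqref{eq:momX}, it also gives $\EE\sup_{s\in I_i}|X_s-X_{t_{i-1}}|^p\leqpt w_i$. The sum of the $D_i$ is controlled by \eqref{eq:burk} and \eqref{eq:GD}. Hence $e_k=\EE\max_{i\leq k}|X_{t_i}-\hX_{t_i}|^p$ satisfies
\[
e_k\leqpt\sum_{i=1}^kw_i\big(h^{\gamma p}+w_i+e_{i-1}\big)+\delta_p^n(\varepsilon)^p.
\]
By Gronwall's inequality, $e_n\leqpt h^{\gamma p}+\sum_iw_i^2+\delta_p^n(\varepsilon)^p$. We bound the middle term as in \cite{BM}, using H\"older's inequality and $2/(1+\zeta)\geq1$:
\[
\sum_{i=1}^nw_i^2\leq h^{\frac{2\zeta}{1+\zeta}}\sum_{i=1}^n\Big(\int_{I_i}w^{1+\zeta}\Big)^{\frac2{1+\zeta}}\leq h^{\frac{2\zeta}{1+\zeta}}\Big(\int_0^Tw^{1+\zeta}\Big)^{\frac2{1+\zeta}}.
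\]
Taking $p$-th roots proves \eqref{eq:main}.

\subsubsection{Behaviour of $\delta_p^n(\varepsilon)$ as $\varepsilon\to0$}

Hypothesis \ref{hyp:ar} implies $\nu_s(\{0\})=0$. By the definition of $r_i$, we then have $r_i(x)\leq\omega(\varepsilon)(1+|x|)$, where
\[
\omega(\varepsilon)=\sup\Big\{\frac{|c(s,x,z)|}{1+|x|}\ :\ s\in[0,T],\ x\in\RR,\ 0<|z|<\varepsilon\Big\}.
\]
With (i), this gives $\delta_p^n(\varepsilon)\leqpt\omega(\varepsilon)\sqrt n$. The condition in (ii) implies $\omega(\varepsilon)\to0$, and that of Corollary \ref{cor} implies $\omega(\varepsilon)\leqpt\varepsilon$. Both statements follow.\qed

\section{Concluding remarks}

The second integral in \eqref{eq:armom} was never used. It is needed in \cite{BM} to pass to the limit from finite sums to the Poisson integral, and it can be dropped from the hypotheses. The absolute continuity in Hypothesis \ref{hyp:ar} served only to ensure that $\nu_s(\{0\})=0$ and that each $Y_i(x)$ has an infinite L\'evy measure. The theorem therefore also holds for purely atomic intensities with these two properties.

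Our proof of Proposition \ref{prop:W} relies on monotone transport and is one-dimensional, like the theorem itself. For systems of equations, the estimates of \cite{Bonis,FSWW} remain the natural tools.

\appendix
\section{Appendix: the norm in the definition of $\delta_p^n$}

\begin{lemma}\label{lem:counter}
Let $p\geq2$, and let $\widetilde\delta_p^n(\varepsilon)=\big(\sum_i\EE[r_i(\oX_{t_{i-1}})]^2\big)^{1/2}$ be the quantity printed in \cite{BM}. There are data satisfying Hypotheses \ref{hyp:lip}--\ref{hyp:ar} with $T=\gamma=\zeta=1$, and a sequence of integers $n\to\infty$ along which, for $\varepsilon=1/n$,
\[
\widetilde\delta_p^n(\varepsilon)\leqpt n^{-1/p}\qquad\text{and}\qquad n^{1/p}\,\mathcal W_p\big(\Law(X_{t_1}),\Law(\oX_{t_1})\big)\to\infty.
\]
\end{lemma}

\begin{proof}
The idea is to let small marks $z$ produce jumps of size one from rare initial states. Take $a=b=0$ and $\nu_t(dz)=\nu(dz)=z^{-2}\indic{0<z<1}dz$. For $m\geq m_0$, set
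\[
n_m=2^{m!},\qquad\pi_m=n_m^{-1/p},\qquad\lambda_m=m/\pi_m,\qquad A_m=\{z:n_m<1/z\leq n_m+\lambda_m\},
\]
so that $\nu(A_m)=\lambda_m$. We choose $m_0$ so large that $\sum\pi_m\leq1$ and $n_m+\lambda_m\leq n_{m+1}$. Let $X_0=2^m$ with probability $\pi_m$, and $X_0=0$ otherwise; then $X_0\in L^p$. Fix a Lipschitz function $\chi:\RR\to[0,1]$, equal to $1$ near $1$ and vanishing outside $(\frac23,\frac43)$, and define
\[
c(t,x,z)=z+\sum_{m\geq m_0}\chi(2^{-m}x)\,\indic{t\leq1/n_m}\indic{z\in A_m}.
\]

\paragraph{The hypotheses.}
For each $x$, at most one index $m$ contributes. So $c(t,x,\cdot)$ is a piecewise translation, bounded on $(0,1)$ and in $L^2(\nu)$ uniformly in $t$, which gives Hypothesis \ref{hyp:ar} with $\varepsilon^*=1$. We may take $L_c(t,z)=C\sum_m2^{-m}\indic{t\leq1/n_m}\indic{z\in A_m}$. Then $v(t)=\int\Lc(t,z)^2\nu(dz)$ satisfies
\[
\|v\|_{L^p([0,1])}\leqpt1+\sum_m4^{-m}\lambda_mn_m^{-1/p}=1+\sum_mm4^{-m}<\infty.
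\]
As $\Lc$ is bounded for $z\in(0,1)$, we get $\psi_p\leqpt v^{p/2}+v\in L^2([0,1])$. This gives Hypotheses \ref{hyp:lip} and \ref{hyp:time}.

\paragraph{The printed error term.}
Let $n=n_m$, $\varepsilon=1/n$ and $m\to\infty$. Note that $\lambda_m/n\to0$ and $\PP(X_0>2^m)=o(1/n)$. The ball $B(\varepsilon)$ contains $A_l$ for $l\geq m$ and is disjoint from it for $l<m$. Hence $r_i\leq\varepsilon$ for $i\geq2$, and $r_1(X_0)\leq\varepsilon+\indic{X_0\geq2^m}$. It follows that $\widetilde\delta_p^n(\varepsilon)\leq\varepsilon\sqrt n+\PP(X_0\geq2^m)\leqpt n^{-1/p}$.

\paragraph{The solution.}
On $\{X_0=2^m\}$, for $t\leq t_1$, the process $X_t-2^m$ agrees with $M_t=\int_0^t\!\int(z+\indic{z\in A_m})\rpm$ up to and including its exit time from $[-3,3]$. With probability $(1-o(1))\lambda_m/n$, the measure $N$ has exactly one point in $I_1\times A_m$. The part of $M$ coming from the marks outside $A_m$ is independent of this event, and has variance at most $1/n$. By Doob's inequality it stays in $[-\frac16,\frac16]$ with probability $1-o(1)$. When both events occur and $m$ is large, $|M|\leq2$ on $I_1$ and $M_{t_1}>\frac23$. Therefore
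\[
\PP\big(X_{t_1}>2^m+\tfrac23\big)\geq(1-o(1))\,\pi_m\lambda_m/n=(1-o(1))\,m/n.
\]

\paragraph{The scheme.}
We claim that $\PP(\oX_{t_1}>2^m+\frac13)=o(m/n)$. The states $X_0>2^m$ contribute $o(1/n)$. From $X_0<2^m$, the first increment must exceed $2^{m-1}$. It is centred, with variance at most $2(1+\lambda_l)/n$ from $2^l$ and $1/n$ from $0$. By Chebyshev's inequality these states contribute $O(4^{-m}m^2/n)$. From $X_0=2^m$, the increment is the sum of a centred variable of variance at most $1/n$ and a centred Gaussian variable of variance $O(\lambda_m/n)$. Using the second moment of the former and the fourth moment of the latter, this state contributes $\pi_m\,O(1/n+\lambda_m^2/n^2)=o(m/n)$. The claim follows.

Under any coupling, $X_{t_1}$ and $\oX_{t_1}$ thus differ by more than $\frac13$ with probability at least $(1-o(1))m/n$. The $\mathcal W_p$-distance between their laws is at least $(\frac13-o(1))(m/n)^{1/p}$.
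\end{proof}

\end{document}
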